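\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{parg}[thm]{}

\newcommand{\ph}{\varphi}
\newcommand{\w}{\widetilde}
\newcommand{\ma}{\mathcal}
\newcommand{\la}{\longrightarrow}
\newcommand{\map}{\dashrightarrow}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Jo}{Join}

\title[Linear spaces in two quadrics via interpolation]
{Linear spaces in two odd-dimensional quadrics via polynomial interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

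\begin{document}

\begin{abstract}
Let $Z\subset\pr^{2m+2}$ be a smooth intersection of two quadrics, and $G$ its variety of $(m-1)$-planes. Araujo and Casagrande proved that the isomorphisms in codimension one from $G$ to a blow-up of $\pr^{2m}$ at $2m+3$ points correspond to the $m$-planes of $Z$, and determined their effect on the special divisors of $G$. We give an elementary proof of this theorem, including the existence of such isomorphisms. It rests on an explicit formula for the map $\pr^{2m}\map G$, and uses neither moduli of vector bundles nor Mori theory.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent The subject of this paper is the relation between linear spaces on an even-dimensional intersection of two quadrics and blow-ups of projective space. We begin with surfaces, where our construction is already visible.

\begin{parg}\label{surfaces}
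A quartic del Pezzo surface is a blow-up of the plane in $16$ ways, one for each of its lines. One of them can be written down as follows. In suitable coordinates, the surface consists of the points $(x_1:\cdots:x_5)$ such that the $x_i^2$ are the values of a polynomial of degree at most $2$ at five fixed numbers $\lambda_i$. Given a general $y\in\C^5$, pass a conic $Y^2+2v(t)Y+w(t)=0$ through the five points $(t,Y)=(\lambda_i,y_i)$. Completing the square shows that $x_i=y_i+v(\lambda_i)$ is a point of the surface. This point is unchanged if we rescale $y$, or add to it the values of a linear polynomial. So it only depends on a point of $\pr^2$.
\end{parg}

Now let $m\geq 1$ and $n=2m$, and fix distinct numbers $\lambda_1,\dotsc,\lambda_{n+3}\in\C$. They determine the two varieties that we want to compare.

\begin{parg}[The variety $G$]\label{defG}
Let $Z\subset\pr^{n+2}$ be defined by $\sum x_i^2=\sum\lambda_ix_i^2=0$, and let $G$ be the variety of $(m-1)$-planes in $Z$. It is smooth and connected, of dimension $n$ (\cite[Theorem 2.6]{reid}, \cite[Theorem 4.1]{borcea}).

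For $I\subseteq\{1,\dotsc,n+3\}$, let $\sigma_I$ change the signs of the coordinates $x_i$, $i\in I$. As automorphisms of $Z$ or $G$ we have $\sigma_I=\sigma_{I^c}$, and these involutions form a group $W'\cong(\Z/2\Z)^{n+2}$. Its action on the set $\ma{F}_m(Z)$ of $m$-planes in $Z$ is simply transitive \cite[Chapter 3]{reid}. We denote by $\pi_G$ and $\pi_Z$ the projections of the incidence variety $\{(L,p)\in G\times Z\,|\,p\in L\}$.
\end{parg}

\begin{parg}[The variety $X$]\label{defX}
Let $C\subset\pr^n$ be the image of a Veronese embedding of $\pr^1$, and $p_i\in C$ the image of $(\lambda_i:1)$. Thus $C$ is the only rational normal curve containing $p_1,\dotsc,p_{n+3}$. We call $X$ the blow-up of these points. For $I\subset\{1,\dotsc,n+3\}$ with $|I|=n-2s$, $0\leq s\leq m$, set
$$
J_I:=\Jo\big(\langle p_i\rangle_{i\in I},\Sec_{s-1}(C)\big)\subset\pr^n.
$$
Here $\Sec_{s-1}(C)$ is the closure of the union of the spans of $s$ points of $C$, and is empty for $s=0$. In particular $J_\emptyset=\Sec_{m-1}(C)$.
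\end{parg}

By results of Bauer \cite{bauer} and Casagrande \cite{parabolic}, there is a \emph{pseudo-isomorphism}, that is, an isomorphism in codimension one, between $G$ and $X$. Araujo and Casagrande described all of them.

\begin{thm}[{\cite[Theorem 1.5 and \S 5]{AC}}]\label{main}
\leavevmode
\begin{enumerate}[$(a)$]
\item For every $M\in\ma{F}_m(Z)$, the class $\pi_{G*}\pi_Z^*[M]$ contains a unique effective divisor $E_M$, and $E_M$ is prime.
\item For every $M\in\ma{F}_m(Z)$, exactly one birational map $\rho_M\colon G\map\pr^n$ induces a pseudo-isomorphism $G\map X$ and contracts $E_{\sigma_i(M)}$ to $p_i$ for all $i$. It sends $E_{\sigma_I(M)}$ onto $J_I$ whenever $|I|\leq n$ is even. In particular, it sends $E_M$ onto $\Sec_{m-1}(C)$.
\item Let $\w{X}$ be any blow-up of $\pr^n$ at $n+3$ points, and let $\rho\colon G\map\pr^n$ be induced by a pseudo-isomorphism $G\map\w{X}$. Then $\rho=\gamma\circ\rho_M$ for unique $M\in\ma{F}_m(Z)$ and $\gamma\in\Aut(\pr^n)$, and $\gamma$ lifts to an isomorphism $X\cong\w{X}$.
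\end{enumerate}
\end{thm}

\noindent In \cite{AC} the theorem is stated up to a permutation of the $p_i$'s. With the numbering fixed above, no permutation is needed in $(b)$. In $(c)$, for $\w{X}=X$, it is the permutation induced by $\gamma$.

The only earlier proof that we know is the original one. It starts from the existence of a pseudo-isomorphism, which is obtained by realizing $G$ and $X$ as moduli spaces of parabolic bundles and varying the weights; for $G$ this relies on the theorem of Desale and Ramanan \cite{DR}. It then uses the Picard number of $G$ \cite{jiang}, the lattice $H^n(Z,\Z)$, the effective cone of $X$ \cite{CT} and its Mori chamber decomposition \cite{bauer,mukai}, in order to compute the nef cone of $G$ and match it with a chamber.

The proof given here needs none of these results. Apart from generalities, we assume only the facts recalled in Paragraphs \ref{defG} and \ref{defX}, and the determinantal equation of $\Sec_{m-1}(C)$. We replace the conic of Paragraph \ref{surfaces} by the curves
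$$
u(t)Y^2+2v(t)Y+w(t)=0,\qquad \deg u\leq m-1,\quad \deg v\leq m,\quad \deg w\leq m+1,
$$
through the $n+3$ points $(\lambda_i,y_i)$. The vectors $\big(u(\lambda_i)y_i+v(\lambda_i)\big)_i$ fill an $(m-1)$-plane of $Z$, and this embeds $\pr^n\smallsetminus\Sec_{m-1}(C)$ as an open subset of $G$. Exchanging the roles of $u$ and $w$ shows that the embedding turns standard Cremona transformations into changes of sign. We can therefore study the divisors at the boundary by moving them inside the open subset, and this gives $(a)$ and $(b)$. Part $(c)$ follows by minimizing a degree, as in Noether's method for plane Cremona maps.

Several ingredients come from earlier work. The description of two quadrics by a trace form is standard, see for instance \cite{skorobogatov,wang}. So is the correspondence between coprime polynomials and invertible Hankel matrices \cite{GGR}, which underlies Proposition \ref{chart}. Our formula is suggested by the modular picture of \cite{DR,bauer,parabolic}, see Remark \ref{modular}. The Cremona involutions of $X$ are described by Dolgachev \cite[\S 4]{dolgachev}, and the divisors $J_I$ are studied in \cite{CT,BDP}. That these involutions correspond to changes of sign on $G$ is deduced in \cite[\S 7]{AC} from Theorem \ref{main}; we check it directly and argue in the opposite direction. Let us also mention that Ji and Suzuki \cite{JS} proved the rationality of $G$ without using moduli spaces, by a different construction.

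In Section \ref{prel} we describe $Z$ in terms of polynomials. Sections \ref{Fano} and \ref{blowup} contain what we need about $G$ and $X$, respectively. We construct the pseudo-isomorphism in Section \ref{relation}, and complete the proof of Theorem \ref{main} in Section \ref{classification}.

\medskip

\noindent{\bf Notation and conventions.}
The ground field is $\C$. We write $\pr(V)$ for the space of lines in $V$, and use the same letter for a subspace of $V$ and its projectivization; two subspaces \emph{meet} if they share a nonzero vector. The space of polynomials in $t$ of degree at most $d$ is $S_d$, and a product of two spaces of polynomials means the span of the products.

A birational map of smooth projective varieties either contracts a given prime divisor, or is an isomorphism at its generic point. It is a pseudo-isomorphism if and only if neither it nor its inverse contracts a divisor.

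\section{Intersections of two quadrics and polynomials}\label{prel}
\noindent Here we choose coordinates in which one $m$-plane of $Z$ becomes the space $S_m$.

\begin{parg}[The algebra $V$]\label{algebra}
Set $f=\prod_i(t-\lambda_i)$ and $V=\C[t]/(f)$. Evaluation at the $\lambda_i$'s identifies $V$ with $\C^{n+3}$, with componentwise product and standard basis $e_1,\dotsc,e_{n+3}$. For $d\leq n+2$ we regard $S_d$ as a subspace of $V=S_{n+2}$. By Lagrange interpolation, the coefficient of $t^{n+2}$ in $x\in V$ is
$$
\tau(x):=\sum_i\frac{x_i}{f'(\lambda_i)}.
$$
The bilinear form $\tau(xx')$ is nondegenerate. Since $\ker\tau=S_{n+1}$, a count of dimensions gives
$$
S_d^\perp=S_{n+1-d}\qquad\text{for }0\leq d\leq n+1.
$$

For $r\in\C$, define $\delta_r\in V$ to be $e_i$ if $r=\lambda_i$, and $(t-r)^{-1}$ if $f(r)\neq 0$. Then
\begin{equation}\label{evaluation}
\tau(\delta_rc)=c(r)\,\tau(\delta_r)\ \text{ for all }c\in S_{n+2},\qquad\text{and}\qquad\tau(\delta_r)\neq 0.
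\end{equation}
Indeed, the equality is clear for $r=\lambda_i$, and otherwise it holds because $(c-c(r))/(t-r)\in S_{n+1}$. It forces $\tau(\delta_r)\neq 0$, by nondegeneracy.

We will also use B\'ezout's identity in the following form. If $a\in\C[t]$ has degree $d$, and $b\in S_{d'}$ is coprime to $a$, then $bS_{d-1}$ surjects onto $\C[t]/(a)$, and hence
\begin{equation}\label{bezout}
aS_{N-d}+bS_{N-d'}=S_N\qquad\text{for }N\geq d+d'-1.
\end{equation}
\end{parg}

\begin{parg}[The equations of $Z$]
After rescaling each coordinate, which does not affect the $\sigma_I$'s, the equations of $Z$ become $\tau(x^2)=\tau(tx^2)=0$. As $S_1^\perp=S_n$, this means that
$$
Z=\big\{[x]\in\pr(V)\ \big|\ x^2\in S_n\big\}.
$$
In particular $Z$ contains the $m$-plane $M_0:=S_m$. We set $M_I:=\sigma_I(M_0)$, and abbreviate $M_{\{i\}}$ to $M_i$.
\end{parg}

\begin{lemma}\label{sections}
If $|K|\leq 2$, then the intersection of $Z$ with $S_m+\sum_{i\in K}\C e_i$ is, as a set, the union of the $M_I$ with $I\subseteq K$.
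\end{lemma}
\begin{proof}
Suppose that $x\in V$ agrees with $z\in S_m$ outside $K$. Then $x^2-z^2$ has at least $n+1$ zero coordinates, so it lies in $S_n$ only if it is zero. Hence $x^2\in S_n$ if and only if $x_i=\pm z_i$ for all $i\in K$.
\end{proof}

\begin{lemma}\label{cover}
No $(m-1)$-plane $L\subset\pr(V)$ meets all the $M_I$'s.
\end{lemma}
\begin{proof}
Let $\ell\in\bigwedge^mV$ be a Pl\"ucker vector of $L$, and for $x\in V$ set
$$
\theta(x):=\ell\wedge x\wedge tx\wedge\cdots\wedge t^mx.
$$
This has degree at most one in each coordinate $x_k$. Choose $m+1$ basis vectors $e_k$ whose span does not meet $L$. If $x$ is their sum, then $xS_m$ is their span, so $\theta(x)\neq 0$. Therefore $\theta$ cannot vanish on the whole of $\{\pm1\}^{n+3}$. If $x$ is a vector of signs with $\theta(x)\neq0$, then $xS_m$ is one of the $M_I$'s and does not meet $L$.
\end{proof}

\section{The Fano variety $G$ and pencils of polynomials}\label{Fano}
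\noindent For $M\in\ma{F}_m(Z)$, consider the closed subset
$$
D_M:=\{L\in G\,|\,L\text{ meets }M\}.
$$
We have $\sigma(D_M)=D_{\sigma(M)}$ for $\sigma\in W'$. In this section we project from $M_0$ in order to study the open subset
$$
\Omega:=G\smallsetminus\big(D_{M_0}\cup D_{M_1}\cup\cdots\cup D_{M_{n+3}}\big)
$$
and its complement. To each $L\in G\smallsetminus D_{M_0}$ we attach the space
$$
P(L):=(L\oplus S_m)^\perp\subset S_{m+1}.
$$
It is a \emph{pencil}, that is, it has dimension $2$.

\begin{lemma}\label{roots}
Let $L\in G\smallsetminus D_{M_0}$. Then $P(L)\not\subset S_m$, and the common roots of $P(L)$ are precisely the $\lambda_i$ such that $L\in D_{M_i}$. In particular, $L\in\Omega$ if and only if $P(L)$ has no common root.
\end{lemma}
\begin{proof}
If $P(L)\subset S_m$, then $S_{m+1}\subset L+S_m$, so $L$ contains a polynomial of degree $m+1$. Its square has degree $n+2$, which contradicts $L\subset Z$.

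By \eqref{evaluation}, $r$ is a common root of $P(L)$ if and only if $\delta_r\in L+S_m$, that is, $L$ contains a vector $x=\delta_r+z$ with $z\in S_m$. For $r=\lambda_i$, by Lemma \ref{sections}, this says that $L$ meets $M_i$. For $f(r)\neq0$ it is impossible, because
$$
\tau\big((t-r)x^2\big)=\tau\big(\delta_r+2z+(t-r)z^2\big)=\tau(\delta_r)\neq 0.\qedhere
$$
\end{proof}

\begin{lemma}\label{fibers}
Let $L\in G\smallsetminus D_{M_0}$, and let $d$ be the degree of the greatest common divisor $g$ of $P=P(L)$. Then the fiber $\{L'\in G\smallsetminus D_{M_0}\,|\,P(L')=P\}$ is an affine space of dimension at most $d$.
\end{lemma}
\begin{proof}
The complements of $S_m$ in $L\oplus S_m$ are the graphs $\{x+T(x)\,|\,x\in L\}$ of the linear maps $T\colon L\to S_m$. Since $L$ and $S_m$ lie in $Z$, the graph of $T$ lies in $Z$ if and only if $T$ is in the kernel of the linear map
$$
\Phi\colon\Hom(L,S_m)\la(\Sym^2L^\vee)^{\oplus 2},\qquad
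T\mapsto\big(\tau(x\,T(x)),\ \tau(tx\,T(x))\big).
$$
Source and target both have dimension $m(m+1)$, so it is enough to show that the cokernel of $\Phi$ has dimension at most $d$.

The bilinear form on $V$ identifies $L^\vee$ with $S_{m+1}/P$. Denoting classes modulo $P$ by a bar, we have $\Phi(\bar c\otimes z)=(\bar c\cdot\bar z,\ \bar c\cdot\overline{tz})$. Thus a linear form on the cokernel is a pair $(A,B)$ of symmetric bilinear forms on $S_{m+1}$, both having $P$ in their kernel, such that
$$
A(c,z)+B(c,tz)=0\qquad\text{for all }c\in S_{m+1},\ z\in S_m.
$$
As $S_{m+1}=S_m+P$, the form $B$ determines $A$. The symmetry of $A$ gives $B(z',tz)=B(tz',z)$ for $z,z'\in S_m$, so $B(t^i,t^j)$ depends only on $i+j$. In other words, $B(c,c')=\beta(cc')$ for a linear form $\beta$ on $S_{n+2}$, which vanishes on $PS_{m+1}$.

Choose a basis $ga,gb$ of $P$ with $\deg(ga)=m+1$. By \eqref{bezout} we have $PS_{m+1}=gS_{n+2-d}$, which has codimension $d$ in $S_{n+2}$. So $\beta$ lies in a space of dimension $d$.
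\end{proof}

\begin{corollary}\label{boundary}
For each $i$, at most one prime divisor of $G$ is contained in $D_{M_i}$ and not in $D_{M_0}$.
\end{corollary}
\begin{proof}
Stratify $G\smallsetminus D_{M_0}$ according to the monic greatest common divisor $g$ of $P(L)$. By Lemma \ref{roots} there are finitely many strata. If $\deg g=d$, the pencils in $gS_{m+1-d}$ form a Grassmannian of dimension $n-2d$, so by Lemma \ref{fibers} the stratum of $g$ has dimension at most $n-d$.

Hence the general point of a divisor as in the statement has $g=t-\lambda_i$. This stratum maps to an irreducible variety of dimension $n-2$, and its nonempty fibers are points or affine lines. The divisor must then dominate that variety and contain the whole general fiber, and this determines it.
\end{proof}

\section{The blow-up $X$ and its Cremona involutions}\label{blowup}
\noindent We now describe $X$ in terms of the same algebra $V$. We write $E_i\subset X$ for the exceptional divisor over $p_i$, and $H$ for the pullback of the hyperplane class.

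\begin{parg}[The open subset $U$]
We take $\pr^n=\pr(V/S_1)=\pr(S_n^\vee)$, where $y\in V$ acts on $S_n$ by $c\mapsto\tau(yc)$. By \eqref{evaluation}, the point $[\delta_r]$ is evaluation at $r$. So we may take $r\mapsto[\delta_r]$ as our Veronese embedding, and then $p_i=[e_i]$.

The variety $\Sec_{m-1}(C)$ is the zero locus of the Hankel determinant $\det\big(\tau(yt^{i+j})\big)_{0\leq i,j\leq m}$ \cite[Proposition 9.7]{harris}. Its complement is therefore
$$
U:=\big\{[y]\in\pr^n\ \big|\ \text{the form }(z,z')\mapsto\tau(yzz')\text{ on }S_m\text{ is nondegenerate}\big\}.
$$
Since $U$ contains no $p_i$, we also view it as an open subset of $X$.
\end{parg}

\begin{parg}[The divisors $E_I$]\label{joins}
Let $|I|=n-2s$. The join $J_I$ is irreducible, of dimension at most $|I|+2s-1=n-1$. Its general point is represented by a linear combination of $1$, $t$, the $e_i$ with $i\in I$, and $s$ fractions $(t-r)^{-1}$. By partial fractions, $J_I$ is the closure of the set of points $[y]$ such that
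\begin{equation}\label{fraction}
y_k=\frac{b(\lambda_k)}{a(\lambda_k)}\ \text{ for all }k\notin I,\qquad\text{for some }a\in S_s,\ b\in S_{s+1},
\end{equation}
the denominators being nonzero.

If $I\neq\emptyset$, then $J_I$ meets $U$. Indeed in this case $|I|+s\geq m+1$, so $J_I$ contains a point $[\delta_{r_0}+\cdots+\delta_{r_m}]$ with $r_0,\dotsc,r_m$ distinct. The associated form $\sum_k\tau(\delta_{r_k})z(r_k)z'(r_k)$ on $S_m$ is nondegenerate.

Let $E_I\subset X$ be the strict transform of $J_I$. We also set $E_{\{k\}^c}:=E_k$, so that $E_I$ is defined for every $I$ of even cardinality.
\end{parg}

\begin{parg}[The involutions $\omega_{ij}$]\label{cremona}
Fix $i\neq j$, and set $h=(t-\lambda_i)(t-\lambda_j)$. Every class in $V/S_1$ has a unique representative with $y_i=y_j=0$. The other $n+1$ entries $y_k$ are homogeneous coordinates on $\pr^n$. The coordinate points are the $p_k$ with $k\neq i,j$, while $p_i=(\lambda_k-\lambda_j)_k$ and $p_j=(\lambda_k-\lambda_i)_k$. Consider the standard Cremona involution
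$$
\omega_{ij}\colon(y_k)_{k\neq i,j}\mapsto\big(h(\lambda_k)/y_k\big)_{k\neq i,j}.
$$
It lifts to a pseudo-automorphism of the blow-up of the coordinate points, exchanging $E_k$ with the strict transform of the hyperplane $(y_k=0)$. (In the fan of this toric variety, these two divisors correspond to opposite rays.) Moreover $\omega_{ij}$ is an automorphism of the torus $(\prod_{k\neq i,j} y_k\neq0)$ which exchanges $p_i$ and $p_j$. So it is a pseudo-automorphism of $X$. It is given by the monomials of degree $n$ omitting one variable, whence
\begin{equation}\label{degree}
\omega_{ij}^*H=nH-(n-1)\sum_{k\neq i,j}E_k.
\end{equation}
\end{parg}

\begin{lemma}\label{orbit}
Let $|I|$ be even. Then $E_I$ is a prime divisor, and $\omega_{ij}(E_{I\cup\{i,j\}})=E_I$ for all distinct $i,j\notin I$.
\end{lemma}
\begin{proof}
We use descending induction on $|I|$, the case $|I|=n+2$ being trivial. If $I^c=\{i,j,k\}$, then $J_I$ is the hyperplane $(y_k=0)$ and $E_{I\cup\{i,j\}}=E_k$, so the statement holds.

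Let $|I|=n-2s$ with $s\geq 1$. Adding an element of $S_1$ to $y$ preserves the form \eqref{fraction}. So a general point of $J_{I\cup\{i,j\}}$ has
$$
y_i=y_j=0\qquad\text{and}\qquad y_k=b(\lambda_k)/a(\lambda_k)\ \text{ for }k\notin I\cup\{i,j\},
$$
where $a\in S_{s-1}$, $b\in S_s$ and the $y_k$ with $k\in I$ are general. This point lies in the torus. Its image has $k$-th entry $(ha)(\lambda_k)/b(\lambda_k)$ for every $k\notin I$, including $k=i,j$, and hence belongs to $J_I$. Thus $E_I$ contains the prime divisor $\omega_{ij}(E_{I\cup\{i,j\}})$. Being irreducible of dimension at most $n-1$, it is equal to it.
\end{proof}

\section{An explicit pseudo-isomorphism between $X$ and $G$}\label{relation}
\noindent In this section we define a map from $U$ to $G$, and show that it extends to a pseudo-isomorphism $X\map G$.

\begin{parg}[The map $\ph$]
Let $[y]\in U$. Since $S_m^\perp=S_{m+1}$, no nonzero $v\in S_m$ satisfies $vy\in S_{m+1}$. Counting dimensions, we get $V=yS_m\oplus S_{m+1}$. Hence for each $u\in S_{m-1}$ there are unique $v\in S_m$ and $w\in S_{m+1}$ such that
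\begin{equation}\label{curve}
uy^2+2vy+w=0\quad\text{in }V,
\end{equation}
and they depend linearly on $u$ and regularly on $y$. Set
$$
L_y:=\big\{uy+v\ \big|\ (u,v,w)\in S_{m-1}\times S_m\times S_{m+1}\text{ satisfies \eqref{curve}}\big\}.
$$
As $uy+v\in S_m$ only for $u=0$, the vector space $L_y$ has dimension $m$ and does not meet $S_m$. It lies in $Z$, because
$$
(uy+v)^2=v^2-uw\in S_n.
$$
It depends only on $[y]$. Indeed, if we replace $y$ by $y-l$ with $l\in S_1$, the triple $(u,\,v+ul,\,w+2vl+ul^2)$ gives the same vector; and if we replace $y$ by $\kappa y$ with $\kappa\in\C^*$, so does $(u/\kappa,\,v,\,\kappa w)$. We obtain a morphism
$$
\ph\colon U\la G\smallsetminus D_{M_0},\qquad[y]\mapsto L_y.
$$
\end{parg}

\begin{remark}\label{modular}
Equation \eqref{curve} says that at $t=\lambda_i$ the matrix $\left(\begin{smallmatrix}v&u\\-w&-v\end{smallmatrix}\right)$ has eigenvector $(1,y_i)$, with eigenvalue $(uy+v)_i$. So $L_y$ records the eigenvalues of the twisted traceless endomorphisms of a parabolic structure on $\ma{O}_{\pr^1}\oplus\ma{O}_{\pr^1}(1)$. We will not use this interpretation.
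\end{remark}

\begin{proposition}\label{chart}
The morphism $\ph$ is an isomorphism from $U$ onto $\Omega$.
\end{proposition}
\begin{proof}
Let $[y]\in U$. Since $L_y+S_m=yS_{m-1}+S_m$, we have
\begin{equation}\label{apolar}
P(L_y)=\{c\in S_{m+1}\,|\,\tau(ycS_{m-1})=0\}.
\end{equation}
Suppose that $P(L_y)=(t-r)P'$ for some $r\in\C$. Then the pencil $P'\subset S_m$ is orthogonal to the hyperplane $(t-r)S_{m-1}$ for the nondegenerate form $\tau(yzz')$, which is absurd. So $L_y\in\Omega$ by Lemma \ref{roots}.

Conversely, let $L\in\Omega$. By Lemma \ref{roots}, $P=P(L)$ is spanned by two coprime polynomials of degree $m+1$. Hence $PS_{m-1}$ has dimension $2m$, so it is a hyperplane in $S_n$, and it is annihilated by a unique point $[y]\in\pr^n$. By \eqref{apolar}, no other point can be mapped to $L$.

Suppose that $\tau(yzS_m)=0$ for some nonzero $z\in S_m$. A general $a\in P$ has degree $m+1$ and is coprime to $z$, so $S_n=aS_{m-1}+zS_m$ by \eqref{bezout}. Then $y$ annihilates $S_n$, a contradiction. Therefore $[y]\in U$. Now $P(L_y)=P$ by \eqref{apolar}, and Lemma \ref{fibers} with $d=0$ gives $L_y=L$.

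Thus $\ph\colon U\to\Omega$ is a bijective morphism of smooth complex varieties, hence an isomorphism.
\end{proof}

\begin{lemma}\label{equivariance}
For all $i\neq j$ we have $\ph\circ\omega_{ij}=\sigma_{ij}\circ\ph$ as rational maps.
\end{lemma}
\begin{proof}
Let $[y]$ be general and $[y']=\omega_{ij}[y]$, normalized as in Paragraph \ref{cremona}. So $y$ and $y'$ vanish exactly in the entries $i$ and $j$, and $yy'=h$ in $V$. Let $(u,v,w)$ satisfy \eqref{curve}. Then $w$ vanishes at $\lambda_i$ and $\lambda_j$, so $w=hu'$ with $u'\in S_{m-1}$. Dividing \eqref{curve} by $y$, we get
$$
uy+2v+u'y'=0\quad\text{in the entries }k\neq i,j.
$$
Multiplying by $y'$ gives $u'y'^2+2vy'+hu=0$ in $V$, so that $u'y'+v\in L_{y'}$. This vector agrees with $uy+v$ in the entries $i,j$, and with $-(uy+v)$ in the others. Hence $\sigma_{ij}(L_y)\subseteq L_{y'}$, and the two spaces have the same dimension.
\end{proof}

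\begin{thm}\label{pseudo}
The birational map $\ph\colon X\map G$ is a pseudo-isomorphism. The divisor $F:=\ph(E_\emptyset)$ is the only prime divisor of $G$ contained in $D_{M_0}$, and $\ph(E_I)=\sigma_I(F)$ whenever $|I|$ is even. In particular $\ph(E_i)=\sigma_i(F)$.
\end{thm}
\begin{proof}
Since $n+3$ is odd and $\sigma_I=\sigma_{I^c}$, the $\sigma_{ij}$'s generate $W'$. By Lemma \ref{equivariance}, the group $W'$ acts on $X$ by the pseudo-automorphisms $\omega_I:=\ph^{-1}\circ\sigma_I\circ\ph$. By Lemma \ref{orbit}, we have $E_I=\omega_I(E_\emptyset)$ for $|I|$ even.

The set of prime divisors contracted by $\ph$ is invariant under $W'$, and none of its members meets $U$. The only prime divisors disjoint from $U$ are $E_\emptyset,E_1,\dotsc,E_{n+3}$. They all lie in the orbit of $E_{\{1,2\}}$, which meets $U$ by Paragraph \ref{joins}. So $\ph$ contracts no divisor. In particular $F$ is a prime divisor, and $\ph(E_I)=\sigma_I(F)$.

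Next we observe that
\begin{equation}\label{position}
F\subset D_{M_0}\qquad\text{and}\qquad F\not\subset D_{M_i}\ \text{ for }i=1,\dotsc,n+3.
\end{equation}
Indeed, $F\subset D_{M_i}$ would give $\sigma_{ij}(F)\subset D_{M_j}$ for $j\neq i$, whereas $\sigma_{ij}(F)=\ph(E_{\{i,j\}})$ meets $\Omega$. On the other hand $F$ is disjoint from $\Omega$ by Proposition \ref{chart}, so it must lie in $D_{M_0}$.

Now let $D\subset G$ be a prime divisor; we show that $\ph^{-1}$ does not contract it. This is clear if $D$ meets $\Omega$. Otherwise $D$ is contained in some $D_M$, but by Lemma \ref{cover} not in all of them. Changing one sign at a time, we find $\sigma\in W'$ and $i$ such that $D\subset D_{\sigma(M_i)}$ and $D\not\subset D_{\sigma(M_0)}$. Then $\sigma(D)$ is contained in $D_{M_i}$ and not in $D_{M_0}$. The same holds for $\sigma_i(F)$, by \eqref{position}. Corollary \ref{boundary} yields $D=\sigma\sigma_i(F)$, which is the image of one of the $E_I$'s.

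Therefore $\ph$ is a pseudo-isomorphism. It follows that the prime divisors disjoint from $\Omega$ are $F$ and the $\sigma_i(F)$'s. By \eqref{position}, only $F$ lies in $D_{M_0}$.
\end{proof}

\begin{proposition}\label{class}
For every $I$, the only effective divisor with class $\pi_{G*}\pi_Z^*[M_I]$ is $\sigma_I(F)$.
\end{proposition}
\begin{proof}
We compute in Chow groups. This makes no difference, since $G$ is rational and so $\Pic(G)$ injects in $H^2(G,\Z)$.

The class $\pi_{G*}\pi_Z^*[M_0]$ restricts to zero on $G\smallsetminus D_{M_0}$. By Theorem \ref{pseudo} it equals $\kappa[F]$ for some $\kappa\in\Z$, and by symmetry $\pi_{G*}\pi_Z^*[M_I]=\kappa[\sigma_I(F)]$ for all $I$.

The subspace $S_m+\C e_1+\C e_2$ has codimension $m$. By Lemma \ref{sections} it cuts $Z$ in four $m$-planes, each of multiplicity one because $\deg Z=4$. Since $\pi_G$ is the projectivization of the tautological bundle, which has rank $m$, the map $\pi_{G*}\pi_Z^*$ sends the $m$-th power of the hyperplane class to the Pl\"ucker class. Thus
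$$
c_1(\ma{O}_G(1))=\kappa\,\big[F+\sigma_1(F)+\sigma_2(F)+\sigma_{12}(F)\big].
$$
The left-hand side is ample, so $\kappa>0$. It has degree one on the line in $G$ given by a pencil of hyperplanes of $M_0$, so $\kappa=1$.

Finally, $h^0(G,\sigma_I(F))=h^0(G,\sigma_1(F))=h^0(X,E_1)=1$.
\end{proof}

\section{Birational contractions from $G$ to $\pr^n$}\label{classification}
\noindent Proposition \ref{class} proves Theorem \ref{main}$(a)$, with $E_{\sigma(M_0)}=\sigma(F)$ for $\sigma\in W'$. For $M=\sigma(M_0)$, consider the pseudo-isomorphism
$$
\xi_M:=\ph^{-1}\circ\sigma\colon G\map X,
$$
and let $\rho_M\colon G\map\pr^n$ be its composition with the blow-up. By Theorem \ref{pseudo}, $\xi_M$ sends $E_{\sigma_I(M)}$ to $E_I$ whenever $|I|$ is even. So $\rho_M$ contracts $E_{\sigma_i(M)}$ to $p_i$, and sends $E_{\sigma_I(M)}$ onto $J_I$ for $|I|\leq n$ even. This is the existence statement in Theorem \ref{main}$(b)$. What remains follows from the next result.

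\begin{proposition}\label{contractions}
Let $\rho\colon G\map\pr^n$ be a birational map whose inverse contracts no divisor. Then there is $M\in\ma{F}_m(Z)$ such that $\rho$ contracts $E_{\sigma_i(M)}$ for every $i$. For any such $M$, the map $\rho\circ\rho_M^{-1}$ is a projective transformation.
\end{proposition}
\begin{proof}
Outside a closed subset of codimension at least two, $\rho^{-1}$ is an open immersion. Pulling back by it defines a homomorphism
$$
\deg\colon\Pic(G)\la\Pic(\pr^n)=\Z
$$
with $\deg(-K_G)=n+1$. A prime divisor has nonnegative degree, and has degree zero if and only if $\rho$ contracts it.

For $M\in\ma{F}_m(Z)$, set $d_M:=\deg\xi_M^*H$ and $\mu_k:=\deg E_{\sigma_k(M)}\geq0$. From $-K_X=(n+1)H-(n-1)\sum E_k$ we get
$$
(n+1)(d_M-1)=(n-1)\sum_k\mu_k.
$$
As $n$ is even, $n+1$ and $n-1$ are coprime. So there is an integer $q\geq0$ such that
$$
\sum_k\mu_k=(n+1)q\qquad\text{and}\qquad d_M=1+(n-1)q.
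$$
If all the $\mu_k$'s vanish, then $d_M=1$, so the birational map $\rho_M\circ\rho^{-1}$ is given by linear forms. This proves the last statement.

Now choose $M$ with $d_M$ minimal, and let $\mu_i\leq\mu_j$ be the two smallest among the $\mu_k$'s. Since $\xi_{\sigma_{ij}(M)}=\omega_{ij}\circ\xi_M$, formula \eqref{degree} gives
$$
d_M\leq d_{\sigma_{ij}(M)}=nd_M-(n-1)\sum_{k\neq i,j}\mu_k.
$$
Thus $\sum_{k\neq i,j}\mu_k\leq d_M$, that is, $\mu_i+\mu_j\geq 2q-1$. Then $\mu_j\geq q$, and so $\mu_k\geq q$ for all $k\neq i$. Summing, we find $(n+1)q\geq(n+2)q$. Hence $q=0$, and all the $\mu_k$'s vanish.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\rho$ be any map as in $(b)$. By Proposition \ref{contractions}, $\rho\circ\rho_M^{-1}$ is a projective transformation. It fixes the points $p_1,\dotsc,p_{n+3}$, which are in general linear position, so $\rho=\rho_M$.

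Let $\rho$ be as in $(c)$. By Proposition \ref{contractions}, $\rho=\gamma\circ\rho_M$ for some $M$ and some $\gamma\in\Aut(\pr^n)$. The divisors contracted by $\rho$ are then sent to the $n+3$ points $\gamma(p_i)$. These are therefore the points blown up in $\w{X}$, and $\gamma$ lifts to an isomorphism $X\cong\w{X}$.

For the uniqueness of $M$ and $\gamma$, suppose that $\rho_M=\gamma'\circ\rho_{\sigma_I(M)}$ with $|I|$ even and $\gamma'\in\Aut(\pr^n)$. Then $\gamma'$ permutes the $p_i$'s, so it preserves $C$ and $\Sec_{m-1}(C)$. Hence $\rho_M$ sends $E_{\sigma_I(M)}$ onto $\Sec_{m-1}(C)$. If $I\neq\emptyset$, however, this image is either a point or a join $J_I$ which meets $U$. So $I=\emptyset$, and $\gamma'$ is the identity.
\end{proof}

\end{document}
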